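\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cV}{\mathcal{V}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}\newcommand{\fn}{\mathfrak{n}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}\newcommand{\fS}{\mathfrak{S}}\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\covol}{covol}\DeclareMathOperator{\per}{per}
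\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\MT}{MT}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A quasi-polynomial bound for the even $K$-groups of the ring of integers of a varying quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $n\ge1$. We prove that $\log\#K_{2n}(\cO_F)$ is at most a power of $\log|d_F|$ for all but $O(X^\varepsilon)$ of the quadratic fields $F$ with $|d_F|<X$, and for every quadratic field under the generalized Riemann hypothesis. When the order is not given by an $L$-value, the bounds in the literature for its logarithm are powers of $|d_F|$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a quadratic field with ring of integers $\cO_F$ and discriminant $d_F$. For $n\ge1$, the group $K_{2n}(\cO_F)$ is finite. Jordan, Klagsbrun, Poonen, Skinner, and Zaytman \cite{JKPSZ} proposed a Cohen--Lenstra law for its $p$-torsion as $F$ varies, and confirmed the resulting average for $p=3$.

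Their law has two regimes. If $F$ is real and $n$ is odd, or $F$ is imaginary and $n$ is even, then $K_{2n}(\cO_F)$ resembles the class group of an imaginary quadratic field. Its order is essentially an $L$-value, of size $|d_F|^{n+1/2}$. In the other cases it resembles the class group of a real quadratic field, and the $L$-value gives only the product of the order and a Borel regulator. For class groups one then uses Minkowski's bound, or the fact that a unit cannot be too close to $1$. Neither argument applies to higher $K$-groups. Soul\'e \cite[\S5]{Sou03} conjectured that the order is bounded by a power of $|d_F|$, but the bounds in the literature are exponential in a power of $|d_F|$. We prove a quasi-polynomial bound for every $n$.

\begin{theorem}\label{T:main}
Fix $n\ge1$.
\begin{enumerate}[\upshape (a)]
\item For every $\varepsilon>0$ there is a constant $C$ such that
\[
\log\#K_{2n}(\cO_F)\le(\log|d_F|)^C
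\]
for all but $O(X^\varepsilon)$ of the quadratic fields $F$ with $|d_F|<X$.
\item If the generalized Riemann hypothesis holds for Hecke $L$-functions of quadratic fields, then there is a constant $C$ such that this inequality holds for every quadratic field.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:main}
For the same fields $F$, and a possibly larger $C$:
\begin{enumerate}[\upshape (a)]
\item The sum over all primes $p$ of $\dim_{\mathbb F_p}K_{2n}(\cO_F)_p$ is at most $(\log|d_F|)^C$.
\item The Borel regulator map sends each element of infinite order in $K_{2n+1}(F)$ to a vector of length at least $\exp(-(\log|d_F|)^C)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem~\ref{T:main} does not reach Soul\'e's polynomial bound, and it does not determine the distribution for a fixed $p$ conjectured in \cite{JKPSZ}. It controls all $p$ at once, including the small primes that earlier bounds omit.
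\end{remark}

\begin{remark}
Part~(a) of Theorem~\ref{T:main} uses the zero-free half-plane for Dirichlet $L$-functions from the recent preprint \cite{OAI}. Part~(b) does not. In part~(b), any fixed zero-free half-plane $\operatorname{Re}s>1-\eta$ would suffice. The preprint \cite{Liu} gives one for Hecke characters of finite order, but we also need characters of infinite order.
\end{remark}

\subsection{Methods}
Elements of $K_{2n}(\cO_F)$ give cycles in a complex with polynomially many cells. Hadamard's inequality then bounds the torsion exponentially in the number of cells. We instead map the chains to a lattice of rank $(\log|d_F|)^{O(1)}$ in a way that retains the \'etale Chern class, and apply Hadamard's inequality there.

Let $S$ consist of the primes of norm at most a power of $\log|d_F|$. We attach vectors and linear forms to the cells so that they are in general position modulo every prime outside $S$. This requires many linear forms to take $S$-unit values simultaneously, which we arrange in Section~\ref{S:smooth} using Gowers norms. The resulting hyperplane arrangements express the Chern class of weight $n+1$ through mixed Tate motives over $\cO_S$ of weight at most $n$. These span a space of small dimension because $S$ is small. Their coordinates are controlled by regulators of weight at most $n$, and hence by $K_2,\ldots,K_{2n-2}$. Thus the proof is an induction on $n$.

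\subsection{Prior work}
For fields of fixed degree, Soul\'e \cite{Sou03} bounded the logarithm of the order of the torsion in a $K$-group, away from small primes, by a power of the discriminant. His bounds were improved by Bayer-Fluckiger, Emery, and Houriet \cite{BEH}, Emery \cite{Em1,Em2}, and de la Torre Dur\'an \cite{dlT}. The use of Hadamard's inequality in this subject is due to Gabber and Soul\'e.

The idea of generating $K_2$ by symbols of $S$-units goes back to Bass and Tate \cite{BT}. Motives of pairs of arrangements come from \cite{BGSV}, Chern classes built from generic configurations from \cite{Gon}, and the use of filtrations with concentrated cohomology from \cite{Bei}. Kupers, Rudenko, and Sierra \cite{KRS} recently related general linear groups to mixed Tate motives with rational coefficients.

The equation $a+b=c$ in numbers with only polylogarithmic prime factors was treated by Lagarias and Soundararajan \cite{LS} and by Harper \cite{Har}. Matthiesen and Wang \cite{MW} treated general linear systems when the prime factors may be as large as a small power of the height. Our argument uses the framework of Green and Tao \cite{GT}, degree lowering as in Peluse and Prendiville \cite{PP}, and the substitution of dual functions as in Manners \cite{Man}.

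\subsection{Notation}
Write $\cO=\cO_F$, $D=|d_F|$, and $F_\infty=F\otimes\R$. Let $\Nm$ be the absolute norm. For $x\in F_\infty$, let $|x|$ be the largest of the usual absolute values $|x|_v$ at the archimedean places. Put $[Z]=\{x\in\cO:|x|\le Z\}$, so that $Z^2/D\ll\#[Z]\ll Z^2$ for $Z\ge D$. The ring of $S$-integers is $\cO_S$, and the $e$-torsion of an abelian group $G$ is $G_e$. We write $\E$ for an average or expectation, and $\ee(u)=\exp(2\pi iu)$.

We use the divisor bound freely. For norms up to a fixed power of $D$, both the number of divisors of an ideal and the number of ideals of a given norm are $D^{o(1)}$.

\section{From $K$-theory to \'etale cohomology and regulators}

The following is a standard consequence of the Quillen--Lichtenbaum conjecture, proved by Rost and Voevodsky. See \cite{Sou79,DF,Wei}, and \cite{RW} for $\ell=2$.

\begin{theorem}\label{T:QL}
Let $i\ge2$ and $k\in\{1,2\}$, let $S$ be a finite set of primes of $F$, and let $\ell$ be a prime number. The kernel and cokernel of the Chern class map
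\[
K_{2i-k}(\cO_S)\otimes\Z_\ell\longrightarrow H^k(\cO_S[1/\ell],\Z_\ell(i))
\]
are killed by a positive integer depending only on $i$. Also, $K_{2i-2}(\cO)$ injects into $K_{2i-2}(\cO_S)$, and $K_{2i-1}(\cO_S)=K_{2i-1}(F)$.
\end{theorem}

Recall that this map is obtained by taking the slant product of the equivariant class $c_i$ of the standard representation with the Hurewicz image of an element.

\begin{lemma}\label{L:bounded exponent}
For fixed $n,e\ge1$, we have $\#K_{2n}(\cO)_e\le D^{O(1)}$.
\end{lemma}

\begin{proof}
It suffices to bound $K_{2n}(\cO)/p$ for each prime $p\mid e$. For odd $p$, \cite[Theorem~2.5]{JKPSZ} bounds its order by $O_p(1)$ times the class number of $F(\zeta_p)$, which is $D^{O_p(1)}$. For $p=2$, its order is $O(\#H^2(\cO[1/2],\mu_2))$ by \cite{RW}, and the Kummer sequence gives the same bound.
\end{proof}

\begin{lemma}\label{L:regulator}
Fix $i\ge2$. The image under the regulator map of an element of infinite order in $K_{2i-1}(F)$ has length $\gg1/\#K_{2i-2}(\cO)$.
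\end{lemma}

\begin{proof}
Let $R_i$ be the covolume of the regulator lattice. Lichtenbaum's formula is known for abelian fields, by \cite{BG,HK} at odd primes and by \cite{Fl,RW} at $2$. Up to bounded factors, it says that
\[
R_i\cdot\#K_{2i-2}(\cO)\asymp|\zeta_F^*(1-i)|\cdot\#K_{2i-1}(F)_{\mathrm{tors}},
\]
where $\zeta_F^*$ denotes the leading coefficient. The right side is $\gg1$ by the functional equation. This settles the case of rank~$1$.

The only other nonzero rank is $2$, and then the lattice contains a fixed nonzero vector $v_0$ coming from $K_{2i-1}(\Q)$. A lattice vector independent of $v_0$ has length at least $R_i/|v_0|$. A lattice vector parallel to $v_0$ is Galois invariant, so twice it comes from $K_{2i-1}(\Q)$.
\end{proof}

\section{Cycles of small height}\label{S:cycles}

Fix $N\ge n+3$, depending only on $n$, such that $\Gamma=\SL_N(\cO)$ satisfies $H_{2n}(\Gamma)=H_{2n}(\SL(\cO))$; see \cite{vdK}. For $c>0$, let $\cK$ be the semi-simplicial set of $\Gamma$-orbits of tuples $(g_0,\ldots,g_k)\in\Gamma^{k+1}$ with $k\le2n+1$ such that all entries of all $g_a^{-1}g_b$ lie in $[D^c]$. It is a subcomplex of the bar construction of $\Gamma$.

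\begin{proposition}\label{P:cycles}
If $c$ is large in terms of $n$, then there is a homomorphism $H_{2n}(\Gamma)\to H_{2n}(\cK)$ whose composition with the natural map to $H_{2n}(\Gamma)$ is multiplication by a positive integer at most $9^{N^2}$.
\end{proposition}

\begin{proof}
Consider positive definite Hermitian forms $h=(h_v)$ on $F_\infty^N$ with $\det h_v$ independent of $v$. Let $\mathcal X$ be the set of those that have minimum $1$ on $\cO^N-\{0\}$ and whose minimal vectors span $F^N$. Ash's retraction \cite{Ash} rescales the orthogonal complement of an $F$-rational subspace by the same factor at each place, so it preserves the condition on determinants. Hence $\mathcal X$ is contractible.

In this proof, \emph{short} means of size $D^{O(1)}$. We claim that for each $h\in\mathcal X$ there is $g(h)\in\Gamma$ such that $h\circ g(h)$ is within a short factor of the standard form. Let $V$ be a matrix whose columns are independent minimal vectors, and let $d=\det V$. Minkowski's theorem gives $\det h_v\ge D^{-O(1)}$, so $d$ is short by Hadamard's inequality. The row module $J$ of $V$ contains $d\cO^N$, so it has a short $\Z$-basis.

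We choose short $b_1,\ldots,b_{N-1}\in J$ that are independent in $J/\fp J$ for every $\fp$. At each step, work in the quotient of $J$ by the vectors already chosen, which has rank at least $2$. Take a short $x\ne0$. The primes at which it vanishes divide a short nonzero minor. The Chinese remainder theorem gives a short $x'$, independent of $x$, that is nonzero at those primes. The primes at which $x$ and $x'$ are dependent again divide a short nonzero minor, and at each of them $x+ax'$ vanishes for at most one residue $a$. So $x+ax'$ serves as the next vector, for some short $a$.

The linear equation $\det(b_1,\ldots,b_N)=d$ is now solvable with $b_N\in J$, so it has a short solution. Thus $V=gV'$ with $g\in\Gamma$ and $V'$ short. The columns of $g=VV'^{-1}$ are short for $h$. Together with the lower bound on $\det h_v$, this proves the claim.

The principal congruence subgroup $\Gamma'$ of level $3$ acts freely on $\mathcal X$, so we may choose $g(h)$ equivariantly for $\Gamma'$. The singular simplices of $\mathcal X$ on which any two forms differ by a factor of at most $2$ span a free $\Z\Gamma'$-resolution of $\Z$. Send such a simplex, with vertices $h_0,\ldots,h_k$, to $(g(h_0),\ldots,g(h_k))$. By the claim, this factors the natural map $H_{2n}(\Gamma')\to H_{2n}(\Gamma)$ through $H_{2n}(\cK)$. Precompose with the transfer.
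\end{proof}

\section{Zeros of Hecke $L$-functions}

Let $0<\eta\le1/8$ and $B\ge1$. Call $F$ \emph{$(\eta,B)$-zero-free} if the following holds for every positive integer $b\le B$: for no unitary Hecke character $\psi$ of $F$ with analytic conductor at most $D^b$ does $L(s,\psi)$ vanish at a real point $s>1-\eta/b$. Here the conductor includes the factor $D$. Since $\psi$ may be twisted by $\Nm^{i\tau}$, the condition also restricts complex zeros. Under the generalized Riemann hypothesis it always holds.

\begin{proposition}\label{P:density}
All but $O_{\eta,B}(X^{c\eta})$ of the quadratic fields with $D<X$ are $(\eta,B)$-zero-free, where $c$ is an absolute constant.
\end{proposition}

\begin{proof}
Suppose that the condition fails for $F$, $b$, and $\psi$. Dirichlet $L$-functions have no zeros with $\operatorname{Re}s>7/8$ \cite{OAI}, so $\psi$ does not factor through the norm to $\Q$. Hence $L(s,\psi)$ is a vertical translate of $L(s,\pi)$ for a cuspidal representation $\pi$ of $\mathrm{GL}_2$ over $\Q$ with central character of finite order. The conductor of $\pi$ and the translation are both $X^{O(b)}$.

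By \cite{BTZ,HT}, the number of such $\pi$ with analytic conductor at most $Q$ that have a zero with $\operatorname{Re}s\ge\sigma$ and $|\operatorname{Im}s|\le Q$ is $O_\varepsilon(Q^{c'(1-\sigma)+\varepsilon})$, where $c'$ is absolute. Take $Q=X^{O(b)}$ and $\varepsilon=1-\sigma=\eta/b$. Finally, each $\pi$ is induced from at most three quadratic fields.
\end{proof}

\section{Smooth values of linear forms}\label{S:smooth}

From now on, $y=(\log D)^A$ for a constant $A$, and $S$ is the set of primes of $F$ of norm at most $y$.

\begin{proposition}\label{P:smooth}
Fix $m,b\ge1$, $N\ge2$, and $\eta$. There are $B$ and $A_0$ with the following property. Fix $A\ge A_0$, and let $F$ be $(\eta,B)$-zero-free with $D$ sufficiently large. Let $\lambda_1,\ldots,\lambda_m$ be linear forms on $\cO^N$ with coefficients in $[D^b]$, none of which is identically zero modulo a prime outside $S$. Then there is $w\in[D^B]^N$ with $\lambda_i(w)\in\cO_S^\times$ for all $i$.
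\end{proposition}

\subsection{Gowers norms of convolutions}
Let $\cO^\vee=\operatorname{Hom}(\cO,\R/\Z)$, which is an $\cO$-module. For $\theta\in\cO^\vee$, let $\|\theta\|$ be the least norm of a linear lift $F_\infty\to\R$, so that $\|t\theta\|\le|t|\,\|\theta\|$. For a real function $f$ on $\cO$ supported in $[Z]$, put $\widehat f(\theta)=\sum_xf(x)\ee(\theta x)$ and $\Delta_hf(x)=f(x)f(x+h)$. For a tuple $h$, let $\Delta_h$ be the iterate. Define
\[
\|f\|_{s,Z}^{2^s}=Z^{-2s-2}\sum_{x\in\cO,\;h\in\cO^s}\Delta_hf(x),
\qquad(1_\cT*f)(x)=\sum_{t\in\cT,\;tz=x}f(z).
\]

A \emph{cylinder function} of $u=(u_1,\ldots,u_k)$ is a product of functions bounded by $1$, each independent of some $u_j$. For such a function $b$, and $u$ in a product of finite sets, repeated use of the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:box}
|\E_uP(u)b(u)|^{2^k}\le\E_{u^0,u^1}\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}P(u_1^{\omega_1},\ldots,u_k^{\omega_k}),
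\end{equation}
where $\mathcal C$ is complex conjugation.

\begin{lemma}\label{L:lowering}
For each $s\ge2$ there is a constant $C$ with the following property. Let $0<\delta\le1/D$, $T\ge\delta^{-C}$, $Y\ge D$, $\cT\subset[T]$, and $\beta\colon[Y]\to[-1,1]$. Suppose that $|1_\cT*\beta|\le1/\delta$ and $\|1_\cT*\beta\|_{s,TY}\ge\delta$.
\begin{enumerate}[\upshape (a)]
\item If $s\ge3$, then $\|\beta\|_{s-1,Y}\ge T^{-C}$.
\item If $s=2$, then $|\widehat\beta(\xi)|\ge T^{-C}Y^2$ for some $\xi$ within $T^C/Y$ of a point of order at most $T^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gtrsim$ for an inequality up to a factor $\delta^{O(1)}$, and say \emph{many} for a proportion $\gtrsim1$. Put $X=TY$, $f=\delta(1_\cT*\beta)$, and
\[
G(x)=X^{-2s}\sum_{g\in\cO^s}\;\prod_{0\ne\omega\in\{0,1\}^s}f(x+\omega\cdot g).
\]
Then $G$ is $O(1)$ and is supported in $[3X]$. Substituting $g_j-u_j$ for $g_j$ shows the following.
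\begin{itemize}
\item[$(*)$] For $x,u_1,\ldots,u_s\in[O(X)]$, the function $G(x+u_1+\cdots+u_s)$ is a linear combination of cylinder functions of $u$, with total weight $O(1)$.
\end{itemize}

The hypothesis gives $\sum fG\gtrsim X^2$, so $\sum G^2\gtrsim X^2$. Expanding one factor $G$ gives a sum over cubes, with $G$ at one vertex and $f$ at the others. Take as origin a vertex adjacent to that of $G$, and open the convolution there. This yields
\[
\sum_{t\in\cT}\sum_{z,g}\beta(z)\,G(tz+g_1)\prod_{\omega\ne0,(1,0,\ldots,0)}f(tz+\omega\cdot g)\gtrsim X^{2s+2}.
\]
Replace $z$ by $z+h_3+\cdots+h_s$ and $g_j$ by $g_j-th_j$ for $j\ge3$, and average over $h_j\in[Y]$. A factor with $\omega_j=1$ for some $j\ge3$ is then independent of $h_j$. By \eqref{E:box}, for many $(t,h)\in[T]\times[2Y]^{s-2}$,
\[
\Bigl|\sum_{z,g_1,g_2}\Delta_h\beta(z)\,\Delta_{th}G(tz+g_1)\,\Delta_{th}f(tz+g_2)\,\Delta_{th}f(tz+g_1+g_2)\Bigr|\gtrsim Y^2X^4.
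\]
If $s=2$, then $h$ is empty and no shift is needed. Apply Fourier inversion, and use Parseval's identity on the last two factors. For each such $(t,h)$ we obtain $\theta_t\in\cO^\vee$, depending also on $h$, with
\[
|\widehat{\Delta_h\beta}(t\theta_t)|\gtrsim Y^2\quad\text{and}\quad|\widehat{\Delta_{th}G}(\theta_t)|\gtrsim X^2.
\]
By Parseval's identity again, the points at which $|\widehat{\Delta_h\beta}|\gtrsim Y^2$ are covered by $\delta^{-O(1)}$ balls of radius $1/Y$. So for many $h$ there is one such point $\xi_h$ with $\|t\theta_t-\xi_h\|\le2/Y$ for many $t$.

Fix such an $h$. There is a function $a(t)$, bounded by $1$ and supported on these $t$, with
\[
\E_{x\in[3X]}\,\E_{t\in[T]}\,a(t)\ee(\theta_tx)\,\Delta_{th}G(x)\gtrsim1.
\]
Write $t=t_1+\cdots+t_s$ with $t_1\in[sT]$ and $t_2,\ldots,t_s\in[T]$. Each $t\in[T]$ occurs equally often. By $(*)$, for each $x$ the function $\Delta_{th}G(x)$ is a combination of cylinder functions of $(t_1,\ldots,t_s)$ with total weight $O(1)$. Apply \eqref{E:box}, and put $t_\omega=\sum_jt_j^{\omega_j}$. For many $(t^0,t^1)$, all $a(t_\omega)$ are nonzero and $|\E_x\ee(\sum_\omega(-1)^{|\omega|}\theta_{t_\omega}x)|\gtrsim1$. The latter implies
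\[
\Bigl\|\sum_\omega(-1)^{|\omega|}\theta_{t_\omega}\Bigr\|\le\delta^{-O(1)}/X.
\]
Multiplying by $\prod_\omega t_\omega$ gives
\[
\|q\xi_h\|\le T^{O(1)}/Y,\qquad\text{where }q=\sum_\omega(-1)^{|\omega|}\prod_{\omega'\ne\omega}t_{\omega'}.
\]
As a polynomial in $(t^0,t^1)$, $q$ is nonzero, because the functions $1/t_\omega$ have distinct poles. It therefore vanishes for a proportion $O(1/T)$ of the choices, so we may take $q\ne0$. Thus $\xi_h$ is within $T^{O(1)}/Y$ of a point of order dividing $\Nm q$. This proves~(b).

The possible $\xi_h$ are covered by $T^{O(1)}$ balls of radius $1/(TY)$. Hence a single $\xi$ satisfies $\sum_h|\widehat{\Delta_h\beta}(\xi)|^2\ge T^{-O(1)}Y^{2s}$. The left side equals $\sum_{h'}\ee(\xi h')\sum_{h,z}\Delta_h\Delta_{h'}\beta(z)$. For $s\ge3$ the inner sums are nonnegative, which proves~(a).
\end{proof}

\subsection{Weights on smooth elements}
We begin the proof of Proposition~\ref{P:smooth}. Adjoin the forms $w_1,\ldots,w_N,w_1+w_2$. Proportional forms in the list differ by an $S$-unit, so we keep one from each class. Now $m\ge3$, and we put $s=m-1$.

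Choose a bounded $w^0\in\Z^N$ with all $\lambda_i(w^0)\ne0$, and let $\fc_i$ be the $S$-part of the ideal $(\lambda_i(w^0))$. Choose a positive integer $M\le D^{O(1)}$ divisible by $(2m)!$, by each $\lambda_i(w^0)$, and by a nonzero $2\times2$ minor of each pair of forms.

We use parameters
\[
D<T_s<T_{s-1}<\cdots<T_2<Q<R<X,
\]
each a sufficiently large fixed power of the preceding one. Only the exponent of $X$ depends on $\eta$. We then choose $B$, and finally $A_0$. Put $T=\prod_jT_j$. \emph{In the rest of this section, exponents written $O(1)$ depend only on $m$, $b$, and $N$, and not on these choices.}

Fix a nonzero smooth function $V\ge0$ supported in $[1/2,1]$, with Mellin transform $\widetilde V$. Let $\fp$ be a random prime of $F$, with probability proportional to $V(\Nm\fp/y)\log\Nm\fp$. For $\psi$ of analytic conductor at most $Q^{10}$, the explicit formula gives
\begin{equation}\label{E:bias}
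\E\,\psi(\fp)=O(y^{-\kappa})+
\begin{cases}y^{i\tau}\,\widetilde V(1+i\tau)/\widetilde V(1),&\text{if $\psi=\Nm^{i\tau}$;}\\0,&\text{otherwise.}\end{cases}
\end{equation}
Here $2\kappa=\eta/\lceil13\log Q/\log D\rceil$. Indeed, the zeros of height at most $Q$ contribute $O(y^{-2\kappa}\log Q)$, and the remaining zeros and the prime powers contribute less. The same formula shows that there are $\gg y/\log y$ primes with norm in $[y/2,y]$, each of probability $O(y^{-1}\log y)$.

Let $\fn$ be a product of $k$ independent copies of $\fp$, where $y^k\le X^3$. If $A_0$ is large, then for every ideal $\fb$,
\begin{equation}\label{E:atom}
\Prob(\fn=\fb)\le k!\,O(y^{-1}\log y)^k\le Dy^{-k}.
\end{equation}
Let $\rho(u)=Q^3\rho_0(Q^3u)$, where $\rho_0$ is a fixed smooth probability density of compact support.

\begin{lemma}\label{L:LLT}
Suppose that $X\le y^k\le X^3$. Then $\E\,\rho(\log\Nm\fn-u)\ll k^{-1/2}$ for all $u$. If $u=\E\log\Nm\fn+O(\log y)$, then this expectation is also $\gg k^{-1/2}$.
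\end{lemma}

\begin{proof}
Apply Fourier inversion, with $\phi(\tau)=\E\Nm\fp^{i\tau}$. Fix a small $\tau_0>0$. By \eqref{E:bias}, $|\phi|$ is bounded away from $1$ for $\tau_0\le|\tau|\le y$, and is $O(y^{-\kappa})$ for $y\le|\tau|\le Q^4$. Beyond $Q^4$ the transform of $\rho$ is negligible. Since $k\asymp\log D/\log\log D$, these ranges contribute $o(k^{-1/2})$. The variable $\log(\Nm\fp/y)$ is bounded and has variance $\gg1$, so the range $|\tau|\le\tau_0$ gives the Gaussian density up to $o(k^{-1/2})$. Finally, $\log y=o(\sqrt k)$.
\end{proof}

For $1\le i\le m$ and $2\le j\le s$, we need a set $\cT_{ij}\subset[T_j]$ of at least $T_j^2D^{-O(1)}$ $S$-units, with the following properties. Its elements are prime to $M$ and to the elements of the sets with other values of $i$. Also, all their archimedean absolute values are within a bounded factor of a single number $T_{ij}=T_jD^{O(1)}$.

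To construct it, divide the primes with norm in $[y/2,y]$ not dividing $M$ into $m$ Galois-stable sets of comparable size. Let $l$ be maximal such that $y^{l+1}\le T_j$. As in \eqref{E:atom}, there are at least $T_j/D^2$ products of $l$ primes from the $i$th set. Sort them by the dyadic range of the norm and by ideal class. If $F$ is real, also sort each class by $\log|x/\bar x|$, to within $1$ and modulo units, where $x$ generates the quotient by a fixed ideal of the class. By the class number formula there are at most $D$ cells. For $\fa,\fa'$ in the largest cell, $\fa\bar\fa'$ has a generator with all absolute values $\asymp\Nm\fa$. These generators form $\cT_{ij}$.

Put $z_i=X\lambda_i(w^0)\prod_j(T_j/T_{ij})\in F_\infty^\times$, so that $|z_i|_v=XD^{O(1)}$ for each $v$. Let $W_i(x)=W(x/z_i)$, where $W\colon F_\infty^\times\to[0,1]$ is a fixed smooth function of compact support, equal to $1$ on a sufficiently large compact set. Let $\fa_i=\fc_i\fn_i$, where the $\fn_i$ are independent products of $k_i$ random primes. Choose $k_i$ so that $\E\log\Nm\fa_i=\log\Nm z_i+O(\log y)$.

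Let $c_\fq(x)$ be the sum of $\ee(\theta x)$ over the $\varphi(\fq)$ elements $\theta\in\cO^\vee$ with annihilator $\fq$. It depends only on the greatest common divisor of $x$ and $\fq$, so $c_\fq(\fa)$ makes sense for an ideal $\fa$. We have $|c_\fq(\fa)|\le\sum_{\fd\mid\fq+\fa}\Nm\fd$. Let $a_F=D^{O(1)}$ be the residue of $\zeta_F$ at $1$. Define a weight and its model by
\begin{align*}
\nu_i(x)&=X^2W_i(x)\Prob\bigl(\fa_i=(x)\bigr),\\
\nu_i'(x)&=\frac{X^2W_i(x)}{a_F\Nm x}\;\E\Biggl[\rho\Bigl(\log\frac{\Nm\fa_i}{\Nm x}\Bigr)\sum_{\Nm\fq\le R}\frac{c_\fq(\fa_i)\,c_\fq(x)}{\varphi(\fq)}\Biggr].
\end{align*}

\begin{lemma}\label{L:major}
We have $|\nu_i|,|\nu_i'|\le D^{O(1)}$. If $\theta$ is within $Q/X$ of a point of order at most $Q$, then $|\widehat{\nu_i}(\theta)-\widehat{\nu_i'}(\theta)|\le X^2/Q$.
\end{lemma}

\begin{proof}
Write $\fa=\fa_i$ and $k=k_i$. The bound for $\nu_i$ follows from \eqref{E:atom}. For $\Nm\fd\le R$, counting the multiples of $\fd$ with norm in the relevant interval gives $\E[\rho\cdot1_{\fd\mid\fa}]\le D^{O(1)}/\Nm\fd$. Hence $|\E[\rho\,c_\fq(\fa)]|\le D^{O(1)}$. Since $\sum_{\Nm\fq\le R}|c_\fq(x)|/\varphi(\fq)\le D^{o(1)}$, the bound for $\nu_i'$ follows.

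Write $\theta=\theta_0+\gamma$, where $\theta_0$ has order $q\le Q$ and annihilator $\fq$, and $\gamma\colon F_\infty\to\R$ has norm at most $Q/X$. Put
\[
G_0(\fa)=\frac1{a_F\covol(\cO)}\,\frac{c_\fq(\fa)}{\varphi(\fq)}\int_{\Nm x=\Nm\fa}W_i(x)\ee(\gamma x)\,d^1x,
\]
where $d^1x\;d\log\Nm x=dx/\Nm x$. Apply Poisson summation to $\widehat{\nu_i'}(\theta)$. Since $X$ is a large power of $R$, only the frequency $-\theta_0$ in the Ramanujan sums makes a nonnegligible contribution. Replacing $\rho$ by a point mass costs $X^2D^{O(1)}Q^{-2}$, and leaves $X^2\,\E\,G_0(\fa)$.

On the other hand, $\widehat{\nu_i}(\theta)=X^2\,\E\,G(\fa)$, where $G(\fa)=\sum_{(x)=\fa}W_i(x)\ee(\theta x)=O(1)$. Condition on the positions and values of those random primes that divide $q$. Then $\fa=\fb\fn'$, where $\fb$ is fixed and $\fn'$ is a product of independent primes not dividing $q$. Outside an event of probability at most $y^{-k/4}$, there are at least $k/2$ of these. Represent $\fb$ and $\fn'$ by finite ideles $b$ and $n'$, with $n'=1$ at the primes dividing $q$. Then
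\[
G(\fa)=\sum_{x\in F^\times}\Phi\bigl(x/(bn')\bigr),\qquad
\Phi(z)=W_i(z_\infty)\,\ee(\gamma z_\infty)\,1_{\widehat\cO^\times}(z_f)\,\ee(\theta_0bz_f).
\]
Apply Fourier inversion on the idele class group. Only characters modulo $q$ occur. Their coefficients have total mass $Q^{O(1)}$, and are negligible once an archimedean parameter exceeds $Q^2$. By \eqref{E:bias}, the characters not of the form $\Nm^{i\tau}$ contribute at most $Q^{O(1)}O(y^{-\kappa})^{k/2}+O(Q^{-3})\ll Q^{-3}$ to the conditional expectation. The characters $\Nm^{i\tau}$ give the average over the idele classes of norm~$1$. These classes have volume $a_F\covol(\cO)$ by the class number formula, so that average is $G_0(\fa)$.
\end{proof}

\subsection{Counting with the model}
Put $f_i=1_{\cT_{is}}*\cdots*1_{\cT_{i2}}*\nu_i$, and define $f_i'$ in the same way from $\nu_i'$. These functions are bounded by $D^{O(1)}$ and supported in $[XTD^{O(1)}]$.

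\begin{lemma}\label{L:model}
We have $\sum_{w\in\cO^N}\prod_if_i'(\lambda_i(w))\ge D^{-O(1)}(XT)^{2N}$.
\end{lemma}

\begin{proof}
Fix $t_{ij}\in\cT_{ij}$, and put $t_i=\prod_jt_{ij}$ and $x_i=\lambda_i(w)/t_i$. Let $\Lambda\subset\cO^N$ be the lattice on which all the $x_i$ are integral. Up to a negligible error, Poisson summation gives
\[
\sum_{w\in\Lambda}\prod_i\nu_i'(x_i)=\covol(\cO)^{-N}\,\E[J\fS_R],
\]
where
\[
J=\int_{F_\infty^N}\prod_i\frac{X^2W_i(x_i)}{a_F\Nm x_i}\,\rho\Bigl(\log\frac{\Nm\fa_i}{\Nm x_i}\Bigr)\,dw,
\qquad
\fS_R=\frac1{[\cO^N:\Lambda]}\sum_{(\theta_i)}\prod_i\frac{c_{\fq_i}(\fa_i)}{\varphi(\fq_i)}.
\]
The last sum is over tuples of torsion points with $\sum_i\theta_ix_i=0$ on $\Lambda$ whose annihilators $\fq_i$ have norm at most $R$. Note that $0\le J\le Q^{O(1)}(XT)^{2N}$.

We first remove the restriction on the norms. Put $M'=M\prod_it_i$. For any $i\ne i'$, the lattice $\Lambda$ contains a vector with $x_{i'}=0$ and $x_i=M'$. So $M'\theta_i$ is a fixed $\cO$-linear combination of the $\theta_l$ with $l\ne i,i'$. At each prime, apply this to the two indices whose $\fq_i$ have the largest valuations. It follows that the number of tuples with given annihilators is at most $(\Nm M')^3(\Nm\fq)^{-2}\prod_i\Nm\fq_i$, where $\fq$ is their least common multiple. By \eqref{E:atom}, $\Prob(\fd\mid\fa_i)\le D^{O(1)}/\Nm\fd$, so $\E|c_{\fq_i}(\fa_i)|$ is at most $D^{O(1)}$ times the number of divisors of $\fq_i$. Thus the complete series $\fS_\infty$ converges absolutely, and $\E|\fS_R-\fS_\infty|\le Q^{O(1)}R^{-1/2}$. This error is negligible, even after summing over the $t_{ij}$.

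Fourier inversion at each prime gives $\fS_\infty=\prod_i(\Nm t_i)^{-1}\prod_\fp\sigma_\fp\ge0$, where
\[
\sigma_\fp=\frac{\vol\{w\in\cO_\fp^N:v_\fp(\lambda_i(w))=v_\fp(t_i\fa_i)\text{ for all }i\}}{\prod_i\vol\{x\in\cO_\fp:v_\fp(x)=v_\fp(t_i\fa_i)\}}.
\]
Call an outcome \emph{good} if the random primes are distinct and prime to $M'$. We bound $\sigma_\fp$ for a good outcome, writing $q=\Nm\fp$.
\begin{itemize}
\item If $\fp\nmid M$, then the forms are pairwise independent modulo $\fp$, and $\fp$ divides at most one $t_i\fa_i$. If it divides one, then $\sigma_\fp\ge1-m/q\ge1/2$. If it divides none, then $\sigma_\fp\ge(1-m/q)(1-1/q)^{-m}\ge1-m^2/q^2$.
\item If $\fp\mid M$ and $\fp\notin S$, then $\sigma_\fp\ge1-m/q\ge1/2$ by the hypothesis on the forms.
\item If $\fp\mid M$ and $\fp\in S$, then every $w\equiv w^0\pmod{M\fp}$ is counted in the numerator.
\end{itemize}
Hence $\prod_\fp\sigma_\fp\ge D^{-O(1)}$ for good outcomes.

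Let $w$ lie in a ball of radius $XTD^{-O(1)}$ around $XTw^0$, small enough that $|x_i|_v\asymp|z_i|_v$ and $W_i(x_i)=1$. By Lemma~\ref{L:LLT}, the product of the factors $\rho$ in $J$ has expectation $\gg\prod_ik_i^{-1/2}$. The outcomes that are not good are covered by events of total probability $o(1)$, each specifying at most two of the random primes. Conditionally on any one of these events, the expectation is $\ll\prod_ik_i^{-1/2}$, by the same lemma. Therefore
\[
\E[J\fS_\infty]\ge D^{-O(1)}(XT)^{2N}\prod_i(\Nm t_i)^{-1}.
\]
Now sum over the $t_{ij}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:smooth}]
Choose $Y=XD^{O(1)}$ such that all $\nu_i$ and $\nu_i'$ are supported in $[Y]$. For any real functions $g_i$ on $[TY]$ bounded by $D^{O(1)}$, we have the generalized von Neumann inequality
\begin{equation}\label{E:vN}
\Bigl|\sum_w\prod_ig_i(\lambda_i(w))\Bigr|\le D^{O(1)}(XT)^{2N}\min_i\|g_i\|_{s,TY}.
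\end{equation}
To see this for $i=1$, choose $u_j\in[D^{O(1)}]^N$ with $\lambda_j(u_j)=0$ and $\lambda_1(u_j)=M$, for $2\le j\le m$. Shift $w$ by $\sum_jh_ju_j$ with $h_j\in[TY]$, and apply \eqref{E:box}. The result is a Gowers sum for $g_1$ with positive definite weights on the differences. Fourier expansion and the Gowers--Cauchy--Schwarz inequality remove the weights.

Let $c$ be a constant, fixed before $T_s$ is chosen. Suppose that $\|f_i-f_i'\|_{s,TY}\ge D^{-c}$. Apply Lemma~\ref{L:lowering} to remove the factors $1_{\cT_{is}},\ldots,1_{\cT_{i2}}$ in turn, dividing by $D^{O(1)}$ to meet its boundedness hypothesis. We find a Fourier coefficient of $\nu_i-\nu_i'$ of size at least $T_2^{-O(1)}X^2$, within $T_2^{O(1)}/X$ of a point of order at most $T_2^{O(1)}$. This contradicts Lemma~\ref{L:major}.

Taking $c$ large in \eqref{E:vN} and using Lemma~\ref{L:model}, we conclude that $\sum_w\prod_if_i(\lambda_i(w))>0$. Each $f_i$ is supported on $S$-units, and each contributing $w$ has size at most $XTD^{O(1)}$.
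\end{proof}

\section{Chern classes and hyperplane arrangements}

Return to the integer $N$ and the complex $\cK$ of Section~\ref{S:cycles}. The standard representation of $\Gamma$ gives a local system $E$ of free $\cO$-modules of rank $N$ on $\cK$. We measure vectors over a simplex $(g_0,\ldots,g_k)$ in the basis $g_0$. From now on, $F$ is $(\eta,B)$-zero-free, the constants $B$ and $A$ are large in terms of $n$ and $\eta$, and $D$ is large. Implied constants depend only on $n$ and $\eta$.

Put $r=N-n$, and let $\mu_1,\ldots,\mu_r$ be the coordinates on $\cO^r$. A \emph{datum} consists of a finite indexed family $\cV$ of at least $N+r$ vectors in $E\oplus\cO^r$ and a finite indexed family $\cL$ of at least $N$ linear forms on $E$. Consider the matrix $(\phi(w))$ with rows $\phi\in\cL\sqcup\{\mu_1,\ldots,\mu_r\}$ and columns $w\in\cV$. The datum is \emph{admissible} if every minor using at most $N$ rows from $\cL$ is an $S$-unit.

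\begin{lemma}\label{L:data}
Let $\cK''$ be the second barycentric subdivision of $\cK$. One can attach to each simplex of $\cK''$ an admissible datum with $O(1)$ members, all of size $D^{O(1)}$, so that the datum of a simplex is a subfamily of the datum of each of its faces.
\end{lemma}

\begin{proof}
We first attach $N+r$ vectors and $N$ forms to each simplex $\tau$ of $\cK$, so that the disjoint union along any chain of faces is admissible. For a vertex, take fixed generic integer vectors and forms. Their minors are $S$-units since $D$ is large.

For $\dim\tau>0$, choose the members one at a time, keeping admissible their union with the datum of each nonempty chain of proper faces. Each choice imposes $O(1)$ conditions, each saying that a minor is an $S$-unit. Such a minor is linear in the new member. Its value at a suitable member already present is an old minor, hence an $S$-unit, so this linear form is nonzero modulo every prime outside $S$. Proposition~\ref{P:smooth} supplies the new member. Any chain of dependent choices has bounded length, so all sizes remain $D^{O(1)}$.

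Thus each simplex $\sigma$ of the first subdivision has an admissible datum, increasing with $\sigma$. To the simplex $\sigma_0\subset\cdots\subset\sigma_k$ of $\cK''$, attach the datum of $\sigma_0$.
\end{proof}

Let $\MT(\cO_S)$ be the Tannakian category of mixed Tate motives over $\cO_S$ \cite{DG}. A \emph{lattice} in such a motive means a lattice in a Betti realization whose $\ell$-adic completions are Galois stable. A \emph{coefficient system} on $\cK''$ assigns an object to each simplex, with compatible maps from the objects of its faces.

\begin{proposition}\label{P:Yoneda}
The data of Lemma~\ref{L:data} determine an exact sequence
\begin{equation}\label{E:Yoneda}
0\to\Z(n+1)\to\cM^0\to\cdots\to\cM^{2n+1}\to\Z\to0
\end{equation}
of coefficient systems of objects of $\MT(\cO_S)$ with lattices. For every prime power $\ell^\nu$, its Yoneda class in
$H^{2n+2}\bigl(\cK''\times\Spec\cO_S[1/\ell],\,\Z/\ell^\nu(n+1)\bigr)$ is $\pm c_{n+1}(E)$.
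\end{proposition}

\begin{proof}
Let $Y$ be the complement of $\PP(E)$ and $\PP(\cO^r)$ in the space of lines $\PP(E\oplus\cO^r)$ over $\cO_S$. Fix a simplex, with datum $(\cV,\cL)$. Let $P$ be the projective space with coordinates indexed by $\cV$. Since $\cV$ spans over $\cO_S$, the preimage $Y'\subset P$ of $Y$ under the evident linear projection is a bundle of affine spaces over $Y$.

The open sets $\{\lambda\mu_j\ne0\}$, for $\lambda\in\cL$ and $1\le j\le r$, cover $Y'$. For a nonempty set $I$ of such pairs $(\lambda,j)$, let $U_I$ be the corresponding intersection. It is the complement of a nonempty hyperplane arrangement. For nonempty $J\subset\cV$, let $P_J$ be the coordinate subspace, and let $\partial P_J$ be the union of its coordinate hyperplanes. Put
\[
H(I,J)=H^{\#J-1}(U_I\cap P_J,\;U_I\cap\partial P_J).
\]

By admissibility, every flat of the arrangement is transverse to every coordinate subspace, over every residue field. The cohomology of the pair above therefore vanishes in all other degrees, with any constant coefficients. Above degree $\#J-1$, this holds because the varieties are affine. Below it, use the Lefschetz theorem for a transverse hyperplane section of an arrangement complement, and add the coordinate hyperplanes one at a time, by induction on the dimension. In particular, $H(I,J)$ is torsion free.

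The motive of the pair is an iterated extension of Tate motives. Blowing up the flats gives a compactification with relative normal crossings over $\cO_S$, so the $\ell$-adic cohomology is lisse over $\cO_S[1/\ell]$. A mixed Tate motive is unramified wherever its $\ell$-adic realization is \cite[\S1]{DG}. Hence $H(I,J)$ is an object of $\MT(\cO_S)$ with a lattice.

Filter the \v Cech complex of the cover by \v Cech degree plus the dimension of the coordinate skeleton. Each graded piece has cohomology only in the degree equal to its index. So the cohomology complex of $Y'$, and hence of $Y$, is canonically quasi-isomorphic to the complex $\bigoplus_{I,J}H(I,J)$, with $H(I,J)$ in degree $\#I+\#J-2$. All of this commutes with passing to subfamilies of the datum. We obtain a complex of coefficient systems representing $R\pi_*\Z/\ell^\nu$, where $\pi$ is the bundle with fiber $Y$ associated to $E$.

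The variety $Y$ is the complement of the zero section in $E\otimes\cO(1)$ over $\PP^{r-1}$. Its geometric cohomology is therefore $\Z(1-r)$ in degree $2r-2$, is $\Z(-N)$ in degree $2N-1$, and is zero in between. Truncating our complex to these degrees and twisting by $N$ gives \eqref{E:Yoneda}. The Gysin triangle identifies $R\pi_*\Z/\ell^\nu$ with the cone of multiplication by the Euler class $\sum_jc_{N-j}(E)h^j$ on the cohomology of $\PP^{r-1}$, where $h$ is the hyperplane class. Hence the class of \eqref{E:Yoneda} is, up to sign, the coefficient of $h^{r-1}$. That coefficient is $c_{n+1}(E)$.
\end{proof}

\section{The order of even $K$-groups}

We recall some facts from \cite[\S\S1--2]{DG} and \cite{Hub}. The associated graded for the weight filtration defines a fiber functor $\omega$ on $\MT(\cO_S)$, with group $U\rtimes\G_m$. Here $U$ is pro-unipotent, with graded Hopf algebra $\cA=\bigoplus_{i\ge0}\cA_i$. For $i\ge1$, the kernel of the reduced coproduct
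\[
\overline\Delta\colon\cA_i\longrightarrow\bigoplus_{0<j<i}\cA_j\otimes\cA_{i-j}
\]
is $K_{2i-1}(\cO_S)\otimes\Q$. On this kernel, the $\ell$-adic and real Hodge realizations induce the Chern class and regulator maps, up to nonzero factors depending only on $i$. In particular, for bounded $i$,
\begin{equation}\label{E:dimension}
\dim\cA_i\ll(\#S)^i\le(\log D)^{O(1)}.
\end{equation}

Given an embedding $v\colon F\to\C$, the Hodge filtration splits the weight filtration. Comparing this splitting with its complex conjugate gives a point of $U(\C)$, and hence a linear map $\per_v\colon\cA\to\C$. On $K_{2i-1}(\cO_S)$, it is a fixed nonzero multiple of the $v$-component of the regulator map.

For each $\ell$, choose a Galois element whose cyclotomic character is $g^2$, where $g$ topologically generates $\Z_\ell^\times$ (take $g=3$ if $\ell=2$). This is possible because $F$ is quadratic. Its eigenspaces split the $\ell$-adic weight filtration. We thus obtain a homomorphism
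\begin{equation}\label{E:Galois}
\pi_1(\Spec\cO_S[1/\ell])\longrightarrow(U\rtimes\G_m)(\Q_\ell).
\end{equation}

\subsection{Lattices of matrix coefficients}
The spaces $\omega(\cM^k)$ at a simplex, together with their differentials and face maps, depend only on the index sets of the data. Indeed, $\omega(H(I,J))$ is computed by the spectral sequence of the coordinate faces from the groups $H^w(U_I\cap P_{J'})$ with $J'\subset J$. These are sums of copies of $\Q(-w)$, with the combinatorial presentation of Orlik and Solomon.

Fix graded bases of these finitely many rational vector spaces, independently of $F$. An \emph{elementary coefficient} is a matrix entry, in one of these bases, of the action of $U$ on $\omega(\cM^k)$ at some simplex. The coproduct of an elementary coefficient is a sum of $O(1)$ tensor products of elementary coefficients.

\begin{lemma}\label{L:coefficients}
There is a positive integer $e=O(1)$ for which the following hold.
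\begin{enumerate}[\upshape (a)]
\item For every $\ell$, the $\ell$-adic lattice in $\cM^k$ and the $\Z_\ell$-span of the fixed basis each contain $e$ times the other. Hence elementary coefficients take values in $e^{-2}\Z_\ell$ under \eqref{E:Galois}.
\item Every elementary coefficient $a$ satisfies $|\per_v(a)|\le D^{O(1)}$.
\item An elementary coefficient in $\cA_1=\cO_S^\times\otimes\Q$ has logarithmic height $O(\log D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed index sets, the data whose required minors are invertible form an open subvariety $\mathcal P$ of an affine space over $\Q$. On the connected manifold $\mathcal P(\C)$, the construction of $\cM^k$ gives a geometric variation of mixed Tate structures with constant associated graded.

(a) The graded Betti lattice is locally constant on $\mathcal P(\C)$, so it is a fixed lattice in $\omega(\cM^k)$. Its completions are the graded $\ell$-adic lattices. The projectors onto the eigenspaces have denominators that are products of $O(1)$ numbers $g^{2j}-1$ with $0<j\le O(1)$. For fixed $j$, the product over all $\ell$ of the $\ell$-parts of these numbers is finite.

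(b) The Hodge splitting lifts the fixed basis to algebraic sections of the de Rham bundle. The Gauss--Manin connection has regular singularities, so their periods have moderate growth \cite[Chapter~II]{Del}. Explicitly, on each piece of a finite semialgebraic triangulation of $\mathcal P(\C)$, they are bounded polynomially in the coordinates and the inverses of the minors. At our data all these quantities are at most $D^{O(1)}$. In a flat basis adapted to the weights, the period matrix $\Pi$ is unipotent, and $\per_v(a)$ is an entry of $\overline\Pi^{-1}\Pi$.

(c) Two adjacent weights give an admissible variation that is an extension of $\Q(0)$ by $\Q(1)$. Such an extension is the Kummer extension of an element $u\in\cO(\mathcal P_\C)^\times\otimes\Q$. The Hodge realization is injective on $F^\times\otimes\Q$, so the coefficient is the value of $u$ at the datum. Evaluating at one fixed rational point shows that $u$ is defined over $\overline\Q$. There are $O(1)$ possibilities for $u$, and the datum has logarithmic height $O(\log D)$.
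\end{proof}

Call a quantity \emph{small} if its absolute value is at most $\exp((\log D)^{O(1)})$. Let $L_i\subset\cA_i$ be the $\Z$-span of the elementary coefficients of degree $i$.

\begin{proposition}\label{P:lattice}
Suppose that $\#K_{2j}(\cO)$ is small for $1\le j<n$. Then for $1\le i\le n$, the group $L_i$ has a $\Z$-basis in which every elementary coefficient has small coordinates.
\end{proposition}

\begin{proof}
Let $a\in L_i$ satisfy $\overline\Delta a=0$. Under \eqref{E:Galois}, $a$ gives a $1$-cocycle representing its $\ell$-adic class. By Lemma~\ref{L:coefficients}(a), this cocycle has values in $e^{-2}\Z_\ell(i)$ for every $\ell$. By Theorem~\ref{T:QL}, or Kummer theory if $i=1$, there is a positive integer $e'=O(1)$ such that $e'a$ lies in the image of $K_{2i-1}(\cO_S)$.

We now embed $L_i$ in a Euclidean space, by induction on $i$. For $i=1$, use the valuations at $S$ and the archimedean logarithms. Elementary coefficients have small length by Lemma~\ref{L:coefficients}(c). Nonzero elements have length $\gg1$, since a quadratic unit that is not a root of unity has height $\gg1$.

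For $i\ge2$, use $a\mapsto(\overline\Delta a,(\per_v(a))_v)$, writing $\overline\Delta a\in\bigoplus_jL_j\otimes L_{i-j}$ in the bases already constructed. Elementary coefficients have small length, by induction and Lemma~\ref{L:coefficients}(b). If $\overline\Delta a\ne0$, then $a$ has length at least $1$. If $\overline\Delta a=0$ and $a\ne0$, then the first paragraph and Lemma~\ref{L:regulator} show that $a$ has length $\gg1/\#K_{2i-2}(\cO)$.

In either case, $L_i$ is a lattice whose minimum has small reciprocal. By \eqref{E:dimension}, its rank $d$ is at most $(\log D)^{O(1)}$. In a reduced basis, the coordinates of a vector are at most $2^{d^2}$ times the ratio of its length to the minimum. For elementary coefficients they are therefore small.
\end{proof}

\subsection{From cycles to lattices}
Put $L=\bigoplus_{i=1}^nL_i\otimes L_{n+1-i}$.

\begin{proposition}\label{P:cochain}
There are a positive integer $e''=O(1)$ and a homomorphism $\kappa\colon C_{2n}(\cK)\to L$ with the following properties.
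\begin{enumerate}[\upshape (a)]
\item Each simplex maps to a signed sum of $O(1)$ tensor products of elementary coefficients.
\item If $z$ is a cycle with $\kappa(z)=0$, then for every $\ell$ the slant product $c_{n+1}(E)/z$ in $H^2(\cO_S[1/\ell],\Z_\ell(n+1))$ is killed by $e''$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a coefficient system $\cM$, consider the double complex
\[
C^{a,b}(\cM)=\prod_{\sigma\in\cK''_a}\bigl(\cA_{>0}^{\otimes b}\otimes\omega(\cM(\sigma))\bigr)^{\G_m}.
\]
It consists of simplicial cochains with values in normalized $\G_m$-invariant cochains on $U$. Let $\delta$ be its total differential. For each of the finitely many complexes obtained by applying $\omega$ to \eqref{E:Yoneda}, fix a graded contracting homotopy $\varsigma$. Define
\[
x_0=\varsigma(1),\qquad x_{k+1}=\varsigma(\delta x_k)\quad(0\le k\le2n+1).
\]
This is the usual computation of the iterated connecting homomorphism of \eqref{E:Yoneda}. It ends with a cocycle $x_{2n+2}$ with coefficients in $\Q(n+1)$.

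Each step uses only coactions, coproducts, and rational matrices from a fixed finite list. So each value of each $x_k$ is a combination of $O(1)$ tensors, with rational coefficients of bounded height. Each tensor is a product of elementary coefficients and a basis vector. By $\G_m$-invariance, the component of $x_{2n+2}$ of bidegree $(2n,2)$ takes values in $L\otimes\Q$. Clear its denominators and compose with subdivision to obtain $\kappa$. This proves~(a).

A $\G_m$-invariant cochain $f$ on $U$ defines a cochain on $U\rtimes\G_m$ by
\[
(u_1t_1,u_2t_2,\ldots)\longmapsto f(u_1,\;t_1u_2t_1^{-1},\;t_1t_2u_3(t_1t_2)^{-1},\ldots),
\]
compatibly with differentials. Pull back all the $x_k$ along \eqref{E:Galois}. The cyclotomic character takes unit values. So by Lemma~\ref{L:coefficients}(a), there is a positive integer $e''=O(1)$, independent of $\ell$, such that all the $e''x_k$ take values in the $\ell$-adic lattices. These cochains compute the iterated connecting homomorphism of $e''$ in the integral sequence. By Proposition~\ref{P:Yoneda}, $e''x_{2n+2}$ represents $\pm e''c_{n+1}(E)$ modulo every power of $\ell$.

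The slant product with $z$ evaluates the component of bidegree $(2n,2)$ on $z$. If $\kappa(z)=0$, this gives the zero cocycle. Since the groups $H^j(\cO_S[1/\ell],\Z/\ell^\nu(n+1))$ are finite, we may pass to the limit over $\nu$. This proves~(b).
\end{proof}

\subsection{End of proof}

\begin{theorem}\label{T:zero-free}
For $n\ge1$ and $0<\eta\le1/8$, there are constants $B$ and $C$ such that every $(\eta,B)$-zero-free quadratic field satisfies $\log\#K_{2n}(\cO)\le(\log D)^C$.
\end{theorem}

\begin{proof}
Since $\log D>1$, enlarging $C$ accounts for finitely many fields, so we may assume that $D$ is large. By induction on $n$, the hypothesis of Proposition~\ref{P:lattice} holds; it is empty for $n=1$. Hence $L\simeq\Z^d$ with $d\le(\log D)^{O(1)}$, and $\kappa$ sends each simplex to a small vector. The subgroup $L'=\kappa(\partial C_{2n+1}(\cK))$ is therefore generated by small vectors. The order of the torsion subgroup of $L/L'$ divides a nonzero minor of the matrix of these generators. That minor has at most $d$ rows, so it is small by Hadamard's inequality.

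Now consider the composition
\[
K_{2n}(\cO)\longrightarrow H_{2n}(\Gamma)\longrightarrow H_{2n}(\cK)\stackrel\kappa\longrightarrow L/L',
\]
where the first map is the Hurewicz map and the second comes from Proposition~\ref{P:cycles}. Since $K_{2n}(\cO)$ is finite, the image lies in the torsion subgroup and has small order.

An element of the kernel gives a class in $H_{2n}(\cK)$ represented by a cycle $z$ with $\kappa(z)=0$. By Propositions \ref{P:cycles} and~\ref{P:cochain}, a bounded multiple of the element has zero Chern class for every $\ell$. By Theorem~\ref{T:QL}, the kernel has bounded exponent. Its order is then at most $D^{O(1)}$ by Lemma~\ref{L:bounded exponent}. Hence $\#K_{2n}(\cO)$ is small.
\end{proof}

Theorem~\ref{T:main}(a) follows from Theorem~\ref{T:zero-free} and Proposition~\ref{P:density}, with $\eta$ chosen so that $c\eta\le\varepsilon$. Theorem~\ref{T:main}(b) follows by taking $\eta=1/8$. Corollary~\ref{C:main}(a) is immediate, and Corollary~\ref{C:main}(b) follows from Lemma~\ref{L:regulator}.

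\begin{thebibliography}{JKPSZ}\small

\bibitem[Ash]{Ash} A. Ash, \emph{Small-dimensional classifying spaces for arithmetic subgroups of general linear groups}, Duke Math. J. \textbf{51} (1984).

\bibitem[BT]{BT} H. Bass and J. Tate, \emph{The Milnor ring of a global field}, Lecture Notes in Math. \textbf{342}, 1973.

\bibitem[BEH]{BEH} E. Bayer-Fluckiger, V. Emery, and J. Houriet, \emph{Hermitian lattices and bounds in $K$-theory of algebraic integers}, arXiv:1406.5953.

\bibitem[Bei]{Bei} A. Beilinson, \emph{On the derived category of perverse sheaves}, Lecture Notes in Math. \textbf{1289}, 1987.

\bibitem[BGSV]{BGSV} A. Beilinson, A. Goncharov, V. Schechtman, and A. Varchenko, \emph{Aomoto dilogarithms, mixed Hodge structures and motivic cohomology of pairs of triangles on the plane}, The Grothendieck Festschrift~I, 1990.

\bibitem[BTZ]{BTZ} F. Brumley, J. Thorner, and A. Zaman, \emph{Zeros of Rankin--Selberg $L$-functions at the edge of the critical strip}, J. Eur. Math. Soc. \textbf{24} (2022).

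\bibitem[BG]{BG} D. Burns and C. Greither, \emph{On the equivariant Tamagawa number conjecture for Tate motives}, Invent. Math. \textbf{153} (2003).

\bibitem[dlT]{dlT} A. de la Torre Dur\'an, \emph{Perfect forms and torsion bounds in algebraic $K$-theory over totally real and CM fields}, arXiv:2611.06300.

\bibitem[Del]{Del} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. \textbf{163}, 1970.

\bibitem[DG]{DG} P. Deligne and A. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005).

\bibitem[DF]{DF} W. Dwyer and E. Friedlander, \emph{Algebraic and etale $K$-theory}, Trans. Amer. Math. Soc. \textbf{292} (1985).

\bibitem[Em1]{Em1} V. Emery, \emph{Torsion homology of arithmetic lattices and $K_2$ of imaginary fields}, arXiv:1303.6132.

\bibitem[Em2]{Em2} V. Emery, \emph{On the torsion part in the $K$-theory of imaginary quadratic fields}, arXiv:1504.01912.

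\bibitem[Fl]{Fl} M. Flach, \emph{On the cyclotomic main conjecture for the prime $2$}, J. Reine Angew. Math. \textbf{661} (2011).

\bibitem[Gon]{Gon} A. Goncharov, \emph{Explicit construction of characteristic classes}, Adv. Soviet Math. \textbf{16} (1993).

\bibitem[GT]{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010).

\bibitem[Har]{Har} A. Harper, \emph{Minor arcs, mean values, and restriction theory for exponential sums over smooth numbers}, Compos. Math. \textbf{152} (2016).

\bibitem[Hub]{Hub} A. Huber, \emph{Realization of Voevodsky's motives}, J. Algebraic Geom. \textbf{9} (2000); corrigendum, \textbf{13} (2004).

\bibitem[HK]{HK} A. Huber and G. Kings, \emph{Bloch--Kato conjecture and main conjecture of Iwasawa theory for Dirichlet characters}, Duke Math. J. \textbf{119} (2003).

\bibitem[HT]{HT} P. Humphries and J. Thorner, \emph{Towards a $\mathrm{GL}_n$ variant of the Hoheisel phenomenon}, Trans. Amer. Math. Soc. \textbf{375} (2022).

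\bibitem[JKPSZ]{JKPSZ} B. W. Jordan, Z. Klagsbrun, B. Poonen, C. Skinner, and Y. Zaytman, \emph{Statistics of $K$-groups modulo $p$ for the ring of integers of a varying quadratic number field}, Tunisian J. Math. \textbf{2} (2020), 287--307.

\bibitem[vdK]{vdK} W. van der Kallen, \emph{Homology stability for linear groups}, Invent. Math. \textbf{60} (1980).

\bibitem[KRS]{KRS} A. Kupers, D. Rudenko, and I. Sierra, \emph{Mixed Tate motives over number fields}, arXiv:2608.26392.

\bibitem[LS]{LS} J. Lagarias and K. Soundararajan, \emph{Counting smooth solutions to the equation $A+B=C$}, Proc. Lond. Math. Soc. \textbf{104} (2012).

\bibitem[Liu]{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[Man]{Man} F. Manners, \emph{True complexity and iterated Cauchy--Schwarz}, preprint, 2021.

\bibitem[MW]{MW} L. Matthiesen and M. Wang, \emph{Smooth numbers are orthogonal to nilsequences}, preprint, 2022.

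\bibitem[OAI]{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$}, preprint, September 30, 2026, \texttt{github.com/openai/math}.

\bibitem[PP]{PP} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. \textbf{238} (2024).

\bibitem[RW]{RW} J. Rognes and C. Weibel, \emph{Two-primary algebraic $K$-theory of rings of integers in number fields}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem[So79]{Sou79} C. Soul\'e, \emph{$K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale}, Invent. Math. \textbf{55} (1979).

\bibitem[So03]{Sou03} C. Soul\'e, \emph{A bound for the torsion in the $K$-theory of algebraic integers}, Doc. Math., Extra Vol. Kato (2003).

\bibitem[Wei]{Wei} C. Weibel, \emph{Algebraic $K$-theory of rings of integers in local and global fields}, Handbook of $K$-theory, Springer, 2005.

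\end{thebibliography}

\end{document}
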